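\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]

\begin{document}

\title[Maxwell-Klein-Gordon with large data]{Almost optimal global well-posedness for the Maxwell-Klein-Gordon system with large data in $L^1$-based Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Maxwell-Klein-Gordon system in three space dimensions is globally well-posed in Lorenz gauge for data of arbitrary size in $W^{s,1}\times W^{s-1,1}$, for every $s>2$. The exponent $s=2$ is critical with respect to scaling. The data have infinite energy in general, and their $L^2$-based regularity tends to the critical value $\frac12$ as $s\to2$. No symmetry is assumed. The proof subtracts from the field a superposition of parallel transported measures on light cones, after which the energy of the remainder obeys a linear Gronwall inequality.
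\end{abstract}

\maketitle

\section{Introduction and main results}

The unknowns of the Maxwell-Klein-Gordon system are a real potential $A=(A_0,\dots,A_3)$ and a complex scalar field $\phi$ on $\R^{1+3}$. With $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $D_\mu=\partial_\mu+iA_\mu$ and a mass $m\ge0$, the equations are
\begin{equation}\label{mkg}
\partial^\nu F_{\mu\nu}=j_\mu:=\im(\phi\overline{D_\mu\phi}),\qquad D^\mu D_\mu\phi=m^2\phi .
\end{equation}
The metric is $\operatorname{diag}(-1,1,1,1)$, and the signs are those for which the energy is positive. The system is invariant under $(A,\phi)\to(A+\partial\chi,e^{-i\chi}\phi)$. We impose the Lorenz gauge $\partial^\mu A_\mu=0$, in which
\begin{equation}\label{lor}
\Box A=-j,\qquad \Box\phi+2iA^\mu\partial_\mu\phi-A^\mu A_\mu\phi=m^2\phi,\qquad \Box=-\partial_t^2+\Delta .
\end{equation}
The Cauchy data are
\begin{equation}\label{data}
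(\phi,\partial_t\phi)(0)=(\phi_0,\phi_1),\qquad A(0)=(0,a),\qquad \partial_tA(0)=(\dv a,e),
\end{equation}
where $e$ has to satisfy the Gauss law $\dv e=\im(\phi_0\overline{\phi_1})$.

For $m=0$ the system is invariant under $(A,\phi)\to\lambda(A,\phi)(\lambda t,\lambda x)$. The critical exponent in the scale $W^{s,r}$ is therefore $s_c=\frac3r-1$, which is $\frac12$ for $r=2$ and $2$ for $r=1$. The same holds for the Fourier-Lebesgue spaces $\widehat H^{s,r}$, with norm $\|\langle\xi\rangle^s\widehat f\|_{L^{r'}}$.

The local theory reaches almost down to scaling. For data in $H^\sigma$ and Coulomb gauge, Cuccagna \cite{C} treated $\sigma>\frac34$ and Machedon and Sterbenz \cite{MS} treated $\sigma>\frac12$, both for small data. In Lorenz gauge Pecher \cite{P1} obtained $\sigma>\frac34$ for large data. In \cite{P2}, following the approach of Gr\"unrock \cite{G}, he proved large data local well-posedness in $\widehat H^{s,r}$ for $1<r\le2$ and $s>\frac5{2r}-\frac12$. This is almost optimal as $r\to1$.

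The global theory for large data stays well away from scaling. Eardley and Moncrief \cite{EM} proved global existence for smooth data. Finite energy data were treated by Klainerman and Machedon \cite{KM}, and in Lorenz gauge by Selberg and Tesfahun \cite{ST}. Below the energy, for $m=0$, Keel, Roy and Tao \cite{KRT} reached $\sigma>\frac{\sqrt3}2$. Gavrus \cite{Ga} proved $\sigma>\frac56$ for the Yang-Mills equations and sketched the same for \eqref{mkg}. These last two results rest on almost conservation laws, which deteriorate before the critical exponent is reached.

Here we prove global well-posedness for large data in the whole subcritical range of the scale $r=1$. To our knowledge this is the first large data global result for \eqref{mkg} in three dimensions which is almost optimal with respect to scaling in a translation invariant scale of spaces. Since $W^{s,1}\subset\widehat H^{2,r}$ for $s>2$ and $r$ close to $1$, it is a global counterpart of the almost critical case of \cite{P2}. For semilinear wave equations without derivatives in the nonlinearity, Dodson \cite{D1,D2} obtained large data global results in $L^1$-based critical spaces. He subtracts a rough wave and applies Gronwall's inequality to the energy of the remainder. For \eqref{mkg} the subtraction of a free wave is obstructed by the lack of smoothing shown in the appendix of \cite{KRT}.

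Our argument has three parts. The field $\Psi=(D\phi,m\phi,F)$ solves a symmetric hyperbolic system, and we write $\Psi=S+P$. Here $S$ is an integrable superposition of measures on forward light cones, whose amplitudes are parallel transported by the connection of the solution itself, and $P$ has finite energy.
\begin{enumerate}
\item The error caused by $S$ is controlled by the flux of $P$ through these same cones. This gives a \emph{linear} Gronwall inequality, whatever the size of $S$ and $P$ (Proposition \ref{energy}).
\item The decomposition is produced near $t=0$ by an induction over dyadic time scales. It uses a null form estimate in $L^1_{t,x}$ and an elliptic estimate (Proposition \ref{polar}).
\item Differences of solutions are estimated in $L^\infty$, using that the convolution of two fundamental solutions of $\Box$ is bounded.
\end{enumerate}
The use of cone fluxes together with the radial gauge of Cronstr\"om \cite{Cr} is due to Eardley and Moncrief. Lemma \ref{KS} is a form of the Kirchhoff-Sobolev parametrix of Klainerman and Rodnianski \cite{KR}. The null forms in the wave equation for $F$ were exploited in \cite{ST,P2}. Energy estimates from which a singular part of the curvature has been removed occur, in a different form, in the work of Luk and Rodnianski \cite{LR} on impulsive gravitational waves.

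We use the following notation. $\|\cdot\|_l$ is the norm of $L^l(\R^3)$, $L^l_\omega=L^l(\Sp)$ and $\partial=(\partial_t,\nabla)$. Greek indices run from $0$ to $3$ and Roman indices from $1$ to $3$. For non-integer $s$, $W^{s,1}=B^s_{1,1}(\R^3)$ is the Sobolev-Slobodeckij space. It embeds into $H^{s-3/2}$, so only $s<\frac52$ is of interest. The space of data is
$$X^s=W^{s,1}\times W^{s-1,1}\times W^{s,1}\times W^{s-1,1}\ni d=(\phi_0,\phi_1,a,\tilde e),$$
and the field $e$ in \eqref{data} is defined by
\begin{equation}\label{gauss}
e=\tilde e+\nabla\Delta^{-1}\big(\im(\phi_0\overline{\phi_1})-\dv\tilde e\big).
\end{equation}
Thus $e=\tilde e$ if $\tilde e$ already satisfies the Gauss law, and the total charge may be arbitrary.

We call $d\in C_c^\infty$ \emph{test data}; they are dense in $X^s$. By \cite{EM}, data in $H^\infty$ satisfying the Gauss law have a global smooth solution in temporal gauge. Solving a linear wave equation for $\chi$, we obtain for test data a unique solution $(A,\phi)\in C^\infty(\R;H^\infty)$ of \eqref{mkg}--\eqref{data}. Each $\phi(t)$ has compact support, and the solution depends smoothly on parameters in the data. This is the only result on \eqref{mkg} that we use.

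Our first theorem gives estimates for these solutions which are independent of the energy.

\begin{theorem}\label{T1}
Let $m\ge0$, $2<s<\frac52$ and $R,T>0$. There is $C=C(m,s,R,T)$ such that the solutions with test data $d,d'$ of $X^s$-norm at most $R$ satisfy, for $0<|t|\le T$,
\begin{gather}
\|A(t)\|_\infty+\|\phi(t)\|_\infty\le C|t|^{s-3},\label{bound}\\
|t|^{3-s}\|\phi(t)-\phi'(t)\|_\infty+\|A(t)-A'(t)\|_{H^{-1}}\le C\|d-d'\|_{X^s}.\label{lip}
\end{gather}
\end{theorem}

The rate $|t|^{s-3}$ is that of the free wave equation. The main result is the following.

\begin{theorem}\label{T2}
Let $m\ge0$, $2<s<\frac52$ and $\frac12<\sigma<s-\frac32$. For every $T>0$ the map $d\mapsto(A,\phi)$ has a unique continuous extension from test data to a map
$$X^s\longrightarrow C^0([-T,T];H^\sigma)\cap C^1([-T,T];H^{\sigma-1}).$$
This extension is H\"older continuous on bounded sets. For every $d\in X^s$ it defines a global solution of \eqref{mkg} in Lorenz gauge with the data \eqref{data}, and \eqref{bound} and \eqref{lip} remain true.
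\end{theorem}

\noindent{\bf Remarks.} 1. Compactly supported data in $W^{s,r}\times W^{s-1,r}$ with $s>2$ are covered for every $r\ge1$. So is any absolutely summable series of translates of $\eta(x)|x|^{-\beta}$, where $\eta\in C_c^\infty$, $\eta(0)\ne0$ and $0<\beta<1$. A single term of this kind lies in $H^\sigma$ only for $\sigma<\frac32-\beta$.

2. Uniqueness is meant in the sense of the theorem: every approximation by test data converges to the same solution. We do not prove global existence for all data in $H^\sigma$, $\sigma>\frac12$, or for all data in the larger spaces $\widehat H^{2,r}$. The endpoint $s=2$ is also left open.

\section{Null structure and estimates on light cones}

From now on $(A,\phi)$ is the solution with test data $d$. By time reversal it is enough to consider $t\ge0$. Put $\psi_\mu=D_\mu\phi$, $\psi=(\psi_1,\psi_2,\psi_3)$, $\psi_4=m\phi$, $E_k=F_{0k}$, $B=\curl(A_1,A_2,A_3)$ and
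$$\Psi=(\psi_0,\psi,\psi_4,E,B)\in\C^5\times\R^6 .$$
This space carries its real inner product. The connection, and all phase factors below, act only on the complex components, which we denote by $\Psi^c$. For $\xi\in\R^3$ define $\Gamma(\xi)=\xi_k\Gamma^k$, $\Sigma(\xi)=\xi_k\Sigma^k$ and $\mathcal M$ by
\begin{align*}
\Gamma(\xi)\Psi&=(-\xi\cdot\psi,\,-\xi\psi_0,\,0,\,\xi\times B,\,-\xi\times E),\\
\Sigma(\xi)\Psi&=(\xi\times\psi,\,\xi\psi_4,\,\xi\cdot E,\,\xi\cdot B),\\
\mathcal M\Psi&=(-m\psi_4,\,iE\phi,\,m\psi_0,\,\im(\phi\overline\psi),\,0).
\end{align*}
The matrices $\Gamma^k$ are symmetric and $\mathcal M$ is antisymmetric. From \eqref{mkg} and $[D_\mu,D_\nu]=iF_{\mu\nu}$ we get
\begin{equation}\label{first}
\mathcal L\Psi:=D_t\Psi+\Gamma^kD_k\Psi-\mathcal M\Psi=0,\qquad |\Sigma^kD_k\Psi|\lesssim(m+|\phi|)|\Psi| .
\end{equation}
We regard $\mathcal L$ as a linear operator with the given coefficients $A,\phi$. With $\Box_A=D^\mu D_\mu$ we also have
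$$\Box_A\psi_\mu=2iF_{\nu\mu}\psi^\nu+m^2\psi_\mu-ij_\mu\phi,\qquad \Box F_{\mu\nu}=-2\im(\psi_\mu\overline{\psi_\nu})+|\phi|^2F_{\mu\nu}.$$
We abbreviate this, with a symmetric bilinear map $Q$, as
\begin{equation}\label{second}
\Box_A\Psi=Q(\Psi,\Psi)+m^2\Psi^c+O(|\phi|^2|\Psi|).
\end{equation}

For a unit vector $n$ one checks that $\Gamma(n)^3=\Gamma(n)$ and $\Gamma(n)^2+\Sigma(n)^*\Sigma(n)=1$. Hence $\Pi(n)=\frac12(\Gamma(n)^2+\Gamma(n))$ is the orthogonal projection onto the eigenspace of $\Gamma(n)$ for the eigenvalue $1$, which is
\begin{equation}\label{range}
\{(c,-cn,0,E,-n\times E):\ c\in\C,\ E\perp n\}.
\end{equation}

\begin{lemma}\label{alg}
Let $n,\omega\in\Sp$ and $L=(1,\omega)$.
\begin{enumerate}
\item[(a)] $\Pi(n)\mathcal M\Pi(n)=0$, and $\Pi(n)\Gamma(\xi)\Pi(n)=0$ for $\xi\perp n$. If $r=|x|$ and $n=x/r$, then $\Pi(n)\Gamma^k\partial_k(r^{-1}\Pi(n))=0$.
\item[(b)] $|\Pi(-\omega)\Psi|\sim|L^\mu\psi_\mu|+\sup_{\xi\perp\omega,\,|\xi|=1}|L^\mu F_{\mu k}\xi_k|$, and $|\Pi(-\omega)\Pi(n)|\lesssim1-\omega\cdot n$.
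\item[(c)] $|Q(\Pi(n)v,w)|\lesssim|v|\,|(1-\Pi(n))w|$ and $|Q(\Pi(n)v,\Pi(\omega)w)|\lesssim|n-\omega||v||w|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\mathcal M$ and $\Gamma(\xi)$ map \eqref{range} to vectors with $\psi_0=0$, $\psi\perp n$ and $E,B\parallel n$. These are orthogonal to \eqref{range}. Now let $c,E$ in \eqref{range} be homogeneous of degree $0$ in $x$. Applying $\Gamma^k\partial_k$ to $r^{-1}$ times this vector gives
$$\big(r^{-2}c,\ r^{-2}cn-r^{-1}\nabla c,\ 0,\ \curl(r^{-1}B),\ -\curl(r^{-1}E)\big).$$
Here $\nabla c\perp n$, and both curls are radial because $E,B$ are tangential. So this vector is orthogonal to \eqref{range} as well.

(b) We have $L^\mu F_{\mu k}\xi_k=\xi\cdot(E-\omega\times B)$. The first claim follows by pairing $\Psi$ with \eqref{range} for $n=-\omega$. For $\Psi$ in \eqref{range} and $\xi\perp\omega$ we find $L^\mu\psi_\mu=c(1-\omega\cdot n)$ and
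$$\xi\cdot(E-\omega\times B)=(1-\omega\cdot n)\,\xi\cdot E-((\omega-n)\cdot E)((\omega-n)\cdot\xi).$$
Since $|\omega-n|^2=2(1-\omega\cdot n)$, the second claim follows.

(c) On \eqref{range} we have $F_{\nu\mu}\psi^\nu=0$ and $\im(\psi_\mu\overline{\psi_\nu})=0$. By polarization $Q$ vanishes on pairs of vectors from \eqref{range}.
\end{proof}

Write $z=(t,x)$, and let $K(z)=\delta(t-|x|)/(4\pi|x|)$ be the forward fundamental solution of $-\Box$. At time $r$ it is a measure $K(r)$ of mass $r$. In convolutions with $K$ all functions are extended by zero to $t<0$. In an integral containing $K(z-z')$ we put $r=|x-x'|$ and $n=(x-x')/r$.

A \emph{cone} with vertex $z'$ is one of the two sets $\{z'\pm r(1,\omega): r>0,\ \omega\in\Sp\}$. Functions on it are regarded as functions of $(r,\omega)$, and we put $\Psi^\flat=\Pi(-\omega)\Psi$. For $\zeta=z-z'$ define
\begin{gather*}
U(z,z')=\exp\Big(-i\int_0^1\zeta^\mu A_\mu(z'+\theta\zeta)\,d\theta\Big),\\
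\alpha_\mu(z,z')=\int_0^1\theta\,\zeta^\nu F_{\nu\mu}(z'+\theta\zeta)\,d\theta,\qquad V=i\partial^\mu\alpha_\mu-\alpha^\mu\alpha_\mu .
\end{gather*}
Derivatives act on the first argument. On a cone with vertex $z'$, let $\alpha^T$ be the part of $(\alpha_1,\alpha_2,\alpha_3)$ orthogonal to $\omega$.

\begin{lemma}\label{KS}
We have $D_\mu U=i\alpha_\mu U$, $\zeta^\mu\alpha_\mu=0$ and
\begin{equation}\label{para}
\Box_A\big(K(\pm\zeta)U\big)=-\delta_{z'}+VK(\pm\zeta)U .
\end{equation}
On every cone, $|\partial_r|\phi||\lesssim|\Psi^\flat|$ and
\begin{equation}\label{alpha}
|\alpha^T|\lesssim\frac1r\int_0^r\rho|\Psi^\flat|\,d\rho,\qquad |V|\lesssim|\alpha^T|^2+\frac1{r^2}\int_0^r\rho^2|\phi||\Psi^\flat|\,d\rho .
\end{equation}
For smooth $f$, integrating over the backward cone with vertex $z$,
\begin{equation}\label{kirch}
|f(z)|\lesssim\int_0^t\!\!\int_{\Sp}r\big(|\Box_Af|+|V||f|\big)\,d\omega\,dr+\int_{\Sp}\big(t|Df|+|f|\big)(0,x-t\omega)\,d\omega .
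\end{equation}
\end{lemma}

\begin{proof}
The first two identities follow by differentiating under the integral sign. They give $\Box_A(Uk)=U(\Box k+2i\alpha^\mu\partial_\mu k+Vk)$. The vector field $\alpha^\mu\partial_\mu$ is a combination with smooth coefficients of the generators of Lorentz transformations about $z'$. It therefore annihilates $K(\pm\zeta)$, which proves \eqref{para}.

On the cone $\alpha_0=-\omega_k\alpha_k$, so $\alpha^\mu\alpha_\mu=|\alpha^T|^2$. Maxwell's equations give $\partial^\mu\alpha_\mu=\int_0^1\theta^2\zeta^\nu j_\nu(z'+\theta\zeta)\,d\theta$. The bounds on the cone now follow from Lemma \ref{alg}(b).

Finally let $k(z')=K(z-z')U(z',z)$. Green's formula and \eqref{para} give
$$f(z)=\int_{t'>0}\overline k\,(\overline Vf-\Box_Af)+\int_{t'=0}\big(\overline kD_tf-\overline{D_tk}f\big).$$
As $U$ is parallel along the generators of the cone, $D_tk=-D_l(\omega_lk)-k/r$. An integration by parts yields \eqref{kirch}.
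\end{proof}

Two spheres of radii $r_1,r_2$ whose centres $x_1,x_2$ have distance $\ell$ satisfy, by bipolar coordinates,
\begin{equation}\label{spheres}
\int K(r_1,x-x_1)K(r_2,x-x_2)\,dx=\frac1{8\pi\ell}\,\mathbf 1_{|r_1-r_2|<\ell<r_1+r_2}.
\end{equation}
Integrating in time we obtain, for $w=w(t)\ge0$ and $g\ge0$,
\begin{equation}\label{KK}
K*\big(w\,(K*g)\big)(z)=\frac1{8\pi}\int_{|x-x'|<t-t'}g(z')\,\Big(\frac1{t_+-t_-}\int_{t_-}^{t_+}w\Big)\,dz',
\end{equation}
where $t_\pm=\frac12(t+t'\pm|x-x'|)$. We also note that, by scaling,
\begin{equation}\label{riesz}
\big\||x|^{-2}*K(r)\big\|_l=C_l\,r^{3/l-1}\qquad(\tfrac32<l<\infty).
\end{equation}
The constant is finite because this convolution has only a logarithmic singularity and decays like $|x|^{-2}$. We shall use \eqref{riesz} with the inequality $|\phi|\lesssim|x|^{-2}*|\psi|$, which follows from $|\nabla|\phi||\le|\psi|$.

For a time interval $I=[t_0,t_1]$ put
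$$\mathcal F(P;I)^2=\sup_{t\in I}\|P(t)\|_2^2+\sup_{\text{cones}}\int_{\Sp}\int_{t\in I}|(1-\Pi(\omega))P|^2\,r^2\,dr\,d\omega .$$
We have $\partial_t|P|^2+\partial_k\langle\Gamma^kP,P\rangle=2\langle\mathcal LP,P\rangle$ and $1-\Gamma(\omega)\ge1-\Pi(\omega)$. Integration over the exterior of a forward cone, or the interior of a backward cone, gives for $P\in C^1(I;H^\infty)$
\begin{equation}\label{enid}
\mathcal F(P;I)^2\lesssim\|P(t_0)\|_2^2+\int_I\int|\langle\mathcal LP,P\rangle|\,dx\,dt .
\end{equation}

\begin{Def}
For $I=[t_0,t_1]$ with $t_0>0$, consider all decompositions $\Psi=S+P$ on $I\times\R^3$ in which
$$S(z)=\int_{0<t'<t_0}K(z-z')\Pi(n)h(z,z')\,dz',\qquad |h(z,z')|\le g(z'),$$
with Borel functions $h,g$. Put $\nu=\int_{0<t'<t_0}(t_0-t')^{-1/2}g(z')\,dz'$. Then $\mathcal N(I)$ denotes the infimum of $\nu+\mathcal F(P;I)$.
\end{Def}

We take $g=0$ for $t'\ge t_0$, so that $\|g\|_{L^1}\le t_0^{1/2}\nu$. Note that $\mathcal N(I')\le\mathcal N(I)$ if $I'\subset I$.

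\begin{lemma}\label{slab}
The following estimates hold with absolute constants.
\begin{enumerate}
\item[(a)] For every cone and every $\rho>0$,
$$\Big\|\int_{r\le\rho,\ t\in I}r|\Psi^\flat|\,dr\Big\|_{L^2_\omega}\lesssim\min(\rho,t_1)^{1/2}\mathcal N(I).$$
\item[(b)] For every interval $I'\subset I$, $\ \int_{I'}\|Q(\Psi,\Psi)\|_1\,dt\lesssim(|I'|\,t_1)^{1/2}\mathcal N(I)^2$.
\item[(c)] For $t\in I$, $\ \|\phi(t)\|_6\lesssim\mathcal N(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a decomposition and write $\mathcal F=\mathcal F(P;I)$.

(a) For $P$ use the Cauchy-Schwarz inequality and $|\Pi(-\omega)P|\le|(1-\Pi(\omega))P|$. For $S$, Lemma \ref{alg}(b) gives
$$|\Pi(-\omega)S(z)|\lesssim\int K(z-z')(1-\omega\cdot n)g(z')\,dz'.$$
Let $(t(r),x(r))$ be the generator with direction $\omega$. For fixed $x'$ the function $t'=t(r)-|x(r)-x'|$ is monotone in $r$, with $|dt'|=(1-\omega\cdot n)\,dr$. Hence
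$$\int_{r\le\rho,\ t\in I}r|\Pi(-\omega)S|\,dr\lesssim\int g(z')\,\Lambda(\omega,z')\,dz',\qquad \Lambda=\frac{r_c}{|x(r_c)-x'|}.$$
Here $r_c$ is the parameter at which the generator crosses the forward cone of $z'$, and $\Lambda=0$ unless there is a crossing with $r_c\le\rho$ and $t(r_c)\in I$.

The denominator of $\Lambda$ equals $t(r_c)-t'\in[t_0-t',t_1]$. Consider the set of $\omega$ for which it lies in $[\lambda,2\lambda)$, where $\lambda=2^k(t_0-t')\le t_1$. Let $\ell$ be the distance from $x'$ to the spatial position of the vertex.
\begin{itemize}
\item If $\ell\le4\lambda$, then $\Lambda\lesssim\min(1,\rho/\lambda)$ on this set.
\item If $\ell>4\lambda$, then $r_c\sim\ell$ and the set lies in a cap of area $O(\lambda^2/\ell^2)$. It is empty unless $\rho\ge\lambda$.
\end{itemize}
In both cases the set contributes $O(\min(\rho,t_1)/\lambda)$ to $\int\Lambda^2d\omega$. Summing over $k\ge0$ we get $\|\Lambda\|_{L^2_\omega}^2\lesssim\min(\rho,t_1)/(t_0-t')$. Minkowski's inequality proves (a).

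(b) Clearly $\|Q(P,P)\|_1\lesssim\mathcal F^2$. By Lemma \ref{alg}(c), integrating over the forward cone of $z'$,
$$\int_{I'}\|Q(S,P)\|_1dt\lesssim\int g(z')\int_{\Sp}\int_{t\in I'}r|(1-\Pi(\omega))P|\,dr\,d\omega\,dz'\lesssim t_0^{1/2}\nu\,|I'|^{1/2}\mathcal F .$$
On the intersection of two spheres as in \eqref{spheres}, the normals satisfy $r_1r_2|n_1-n_2|^2=\ell^2-(r_1-r_2)^2\le\ell^2$. Lemma \ref{alg}(c) and \eqref{spheres} therefore give $\|Q(S,S)\|_1\lesssim\nu^2$ at each time in $I$.

(c) Use $|\psi|\le|P|+K*g$, the Hardy-Littlewood-Sobolev inequality and \eqref{riesz} with $l=6$.
\end{proof}

\section{Estimates for the nonlinearities}

Put $\kappa=s-2\in(0,\frac12)$ and $\gamma=\kappa/2$, and assume $\|d\|_{X^s}\le R$. For $0<T'\le T$ and $M\ge1$ we consider the hypothesis
$$H(T',M):\qquad \mathcal N([\tau/2,\tau])\le M\tau^{\gamma-1/2}\quad\text{for all }0<\tau\le T'.$$
In this section we assume $H(T',M)$. Implicit constants depend only on $m,s,R,T,M$, and in particular not on $T'$. In Lemmas \ref{cones}--\ref{kato} all times, including those of the vertices of cones, lie in $[0,T']$.

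Define $p,q$ by $\frac3p=3-\kappa$ and $\frac3q=2-\kappa$, so that $W^{\kappa,1}\subset L^p$ and $W^{1+\kappa,1}\subset L^q$. The scaled trace inequality gives, for $f$ vanishing at infinity and restricted to any sphere of radius $r$,
\begin{equation}\label{trace}
r\|f\|_{L^1_\omega}\lesssim r^{\kappa-1}\|\nabla f\|_p,\quad \|f\|_{L^2_\omega}\lesssim r^{\kappa-1}\|\nabla f\|_q,\quad \|f\|_{L^2_\omega}\lesssim r^{-1/2}\|\nabla f\|_2 .
\end{equation}
For $\lambda\ge1$ let $w_\lambda(t)=t^{\kappa-1}e^{\lambda t}$. From $e^{-\lambda r}\le(\lambda r)^{-\gamma}$ we get
\begin{equation}\label{volt}
\int_0^tr^{\kappa-1}w_\lambda(t-r)\,dr\lesssim\lambda^{-\gamma}w_\lambda(t).
\end{equation}

We first extend the data of $\Psi$. This does not use $H(T',M)$.

\begin{lemma}\label{ext}
We have $\|\nabla e\|_p+\|e\|_{H^{\kappa-1/2}}\lesssim1$. There is $\Phi\in C^\infty([0,T];H^\infty)$ with $\Box\Phi\in C^0([0,T];L^1)$, having the same Cauchy data as $\Psi$, such that
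\begin{gather*}
\|\partial^2\Phi\|_1+\|\partial\Phi\|_{3/2}+\|\Phi\|_3\lesssim t^{\kappa-1},\qquad \|\Phi\|_2+t\|\partial\Phi\|_2\lesssim t^{\kappa-1/2},\\
\|\nabla\Phi\|_p+\|\Phi^c\|_1+\|\Phi^c\|_{3/2}\lesssim1 .
\end{gather*}
\end{lemma}

\begin{proof}
Taking differences, and using $W^{2,1}\subset L^3$ and $W^{1,1}\subset L^{3/2}$, one obtains the product rules
\begin{equation}\label{prod}
W^{s,1}\cdot W^{s-1,1}\subset W^{s-2,1},\qquad W^{s,1}\cdot W^{s,1}\subset W^{s-1,1}.
\end{equation}
Let $e_*$ be the low frequency part of the gradient term in \eqref{gauss}. Then $e-e_*$ is bounded in $W^{s-1,1}$. The field $e_*$ is curl free. It is the convolution of a bounded element of $L^1$ with a smooth kernel whose $k$-th derivatives are $O(\langle x\rangle^{-2-k})$. This gives the bounds for $e$.

Let $\Psi_*=(0,0,0,e_*,0)$. By \eqref{prod} and \eqref{first}, $\Psi_0=\Psi(0)-\Psi_*$ is bounded in $W^{1+\kappa,1}$ and $\Psi_1=\partial_t\Psi(0)$ is bounded in $W^{\kappa,1}$. With a radial $\eta\in C_c^\infty$ equal to $1$ near $0$, put
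$$\Phi(t)=\Psi_*+\eta(-it\nabla)(\Psi_0+t\Psi_1).$$
The term $\Psi_*$ obeys all the bounds. The part of $\Psi_k$ at frequency $N\ge1$ has $L^l$-norm $O(N^{2+k-3/l-\kappa})$, by Bernstein's inequality. Only frequencies $N\lesssim1/t$ occur in $\Phi-\Psi_*$, and a time derivative of the cutoff costs $1/t$ and restricts to $N\sim1/t$. Summation gives the first line. The second follows from $\|\nabla\Psi_0\|_p+\|\Psi_1\|_p\lesssim1$ and $W^{1,1}\subset L^{3/2}$.
\end{proof}

\begin{lemma}\label{cones}
We have $\|\phi(t)\|_\infty\lesssim t^{\kappa-1}$, and on every cone
\begin{equation}\label{oncones}
\Big\|\int_0^r\rho|\Psi^\flat|\,d\rho\Big\|_{L^2_\omega}\lesssim r^\gamma,\quad \|\alpha^T\|_{L^2_\omega}+\Big\|\sup_{\rho\ge r}|\phi|\Big\|_{L^2_\omega}\lesssim r^{\gamma-1},\quad \|V\|_{L^1_\omega}\lesssim r^{\kappa-2}.
\end{equation}
\end{lemma}

\begin{proof}
Sum Lemma \ref{slab}(a) over the intervals $[\tau/2,\tau]$ with $\tau=2^{-k}T'$. Since $\sum_\tau\min(r,\tau)^{1/2}\tau^{\gamma-1/2}\lesssim r^\gamma$, this gives the first bound in \eqref{oncones}. The bound for $\alpha^T$ follows from \eqref{alpha}. A dyadic summation also gives $\|\int_{\rho\ge r}|\Psi^\flat|\,d\rho\|_{L^2_\omega}\lesssim r^{\gamma-1}$.

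On a backward cone with vertex $(t,x)$ we integrate $\partial_r|\phi|$ from the initial surface. There $\|\phi_0(x-t\omega)\|_{L^2_\omega}\lesssim t^{\kappa-1}\lesssim r^{\gamma-1}$ by \eqref{trace}, so the bound for $\phi$ in \eqref{oncones} holds. By the Cauchy-Schwarz inequality the region $\rho\sim\lambda$ contributes $O(\lambda\cdot\lambda^{\gamma-1}\lambda^\gamma)$ to $\iint\rho^2|\phi||\Psi^\flat|\,d\rho\,d\omega$. Hence the bound for $V$ holds on backward cones.

Now \eqref{kirch}, \eqref{trace} and $\Box_A\phi=m^2\phi$ give
$$\|\phi(t)\|_\infty\lesssim t^{\kappa-1}+\int_0^tr^{\kappa-1}\|\phi(t-r)\|_\infty\,dr .$$
By \eqref{volt} with $\lambda$ large we conclude $\|\phi(t)\|_\infty\lesssim t^{\kappa-1}$. On a forward cone $t\ge r$, so $|\phi|\lesssim r^{\gamma-1}$ there. The bound for $V$ follows as before.
\end{proof}

\begin{lemma}\label{L3}
We have $\|A(t)\|_3\lesssim1$.
\end{lemma}

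\begin{proof}
Write $A=A^{hom}+K*j$. The free wave $A^{hom}$ is bounded in $H^{1/2}\subset L^3$. On each interval $[\tau/2,\tau]$, $\tau=2^{-k}t$, take a decomposition with $\nu+\mathcal F\le2M\tau^{\gamma-1/2}$. There $|j|\le|\phi|(|P|+K*g)$.

Convolution with $K(r)$ maps $L^{3/2}\subset\dot H^{-1/2}$ into $\dot H^{1/2}\subset L^3$, uniformly in $r$. By Lemma \ref{slab}(c) the term with $P$ therefore contributes at most a multiple of $\int_{\tau/2}^\tau\|\phi\|_6\|P\|_2\,dt'\lesssim\tau^\kappa$.

For the other term use \eqref{KK} with $w=t^{\kappa-1}$. Since $t_+\ge t/2$ and $w$ decreases, the mean of $w$ over $[t_-,t_+]$ is $O(t^{\kappa-1})$. So this term is $O(t^{\kappa-1}\int_{|x-x'|<t}g\,dz')$, and its $L^3$-norm is $O(t^\kappa\|g\|_{L^1})=O(\tau^\gamma)$. Both contributions are summable in $\tau$.
\end{proof}

Next we represent $\Psi$ by measures on light cones. Define $G$ by the Volterra equation
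\begin{equation}\label{G}
G(z)=\Box_A(\Phi-\Psi)(z)+\int K(z-z')V(z,z')U(z,z')G(z')\,dz' .
\end{equation}
On the real components the integral is absent. The functions $U,V$ are smooth with bounded derivatives for $|z-z'|\lesssim T$. So iteration gives a solution $G\in C^\infty([0,T];H^\infty)\cap C^0([0,T];L^1)$. Put
$$\Theta(z)=\int K(z-z')U(z,z')G(z')\,dz' .$$
By \eqref{para} we have $\Box_A\Theta=\Box_A(\Psi-\Phi)$, and $\Theta$ has zero Cauchy data. Hence
\begin{equation}\label{rep}
\Psi=\Phi+\Theta,\qquad |\Theta|\le K*|G| .
\end{equation}

\begin{lemma}\label{source}
For every interval $I\subset[0,T']$ we have $\int_I\|G\|_1\,dt\lesssim|I|^\kappa$. Moreover $\|\Psi^c\|_1+\|\phi\|_{3/2}+\|\phi\|_3\lesssim1$.
\end{lemma}

\begin{proof}
Let $\mu(t)=\int_0^t\|G\|_1dt'$. Then $\|\Theta\|_1\le t\mu$, and $\|\phi\|_3\lesssim1+\mu$ by \eqref{rep} and \eqref{riesz}. In Lorenz gauge, Lemmas \ref{ext} and \ref{L3} give
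$$\|\Box_A\Phi\|_1\lesssim\|\partial^2\Phi\|_1+\|A\|_3\|\partial\Phi\|_{3/2}+\|A\|_3^2\|\Phi\|_3\lesssim t^{\kappa-1}.$$
By Lemmas \ref{slab}(c), \ref{ext} and \ref{cones}, the last two terms of \eqref{second} are bounded in $L^1$ by a multiple of
$$\|\Phi^c\|_1+\|\phi\|_3\|\phi\|_6\|\Phi\|_2+(1+\|\phi\|_\infty^2)\|\Theta\|_1\lesssim t^{\kappa-1}(1+\mu).$$
We use the bound for $V$ on forward cones in \eqref{G}, and note that $t^{\kappa-1}\le(t-t')^{\kappa-1}$. This gives
\begin{equation}\label{Gineq}
\|G(t)\|_1\lesssim t^{\kappa-1}+\|Q(\Psi,\Psi)(t)\|_1+\int_0^t(t-t')^{\kappa-1}\|G(t')\|_1\,dt' .
\end{equation}
By Lemma \ref{slab}(b), and since $\kappa<\frac12$,
$$\int_I\|Q(\Psi,\Psi)\|_1\,dt\lesssim\sum_{\tau=2^{-k}T'}\min(|I|,\tau)^{1/2}\tau^{\kappa-1/2}\lesssim|I|^\kappa .$$
Multiply \eqref{Gineq} by $e^{-\lambda t}$ with $\lambda$ large and integrate over $[0,T']$. The last term is absorbed, and $\mu(T')\lesssim1$. Integrating \eqref{Gineq} over $I$ then proves the first claim. The others follow from \eqref{rep} and $\|\phi\|_{3/2}\lesssim\|\psi\|_1$.
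\end{proof}

\begin{lemma}\label{kato}
For $\lambda\ge1$ we have $K*(w_\lambda|\Psi|)\lesssim\lambda^{-\gamma}w_\lambda$, uniformly in $\lambda$. Moreover $\|A(t)\|_\infty\lesssim t^{\kappa-1}$.
\end{lemma}

\begin{proof}
For the part $\Phi$ use \eqref{trace}, Lemma \ref{ext} and \eqref{volt}. For $\Theta$ use \eqref{KK}. The two factors of $w_\lambda$ are monotone in opposite senses, so the mean of $w_\lambda$ over $[t_-,t_+]$ is at most the product of their means. The mean of the power is $O(t^{\kappa-1})$. The interval $[t_-,t_+]$ lies in $[t',t]$ and has the same midpoint. By convexity the mean of the exponential is thus at most its mean over $[t',t]$. Hence
$$K*(w_\lambda|\Theta|)\lesssim w_\lambda(t)\int_0^t\min\Big(1,\frac1{\lambda(t-t')}\Big)\|G(t')\|_1\,dt'\lesssim\lambda^{-\gamma}w_\lambda(t).$$
In the last step we split at $t-t'=\lambda^{-1/2}$ and used Lemma \ref{source}.

Taking $\lambda=1$ we get $|K*j|\lesssim t^{\kappa-1}$. The same bound for $A^{hom}$ follows from Kirchhoff's formula and \eqref{trace}.
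\end{proof}

The amplitudes in \eqref{rep} do not lie in the range of $\Pi(n)$. We now show that they may be projected onto it at the cost of an error of finite energy.

\begin{prop}\label{polar}
For every $\tau\in(0,T']$ there is $t_0\in[\tau/2,\tau]$ such that
$$S(z)=\int_{t'<t_0}K(z-z')\Pi(n)U(z,z')G(z')\,dz',\qquad \nu=\int_0^{t_0}\frac{\|G(t')\|_1}{(t_0-t')^{1/2}}\,dt'$$
satisfy $\nu+\|(\Psi-S)(t_0)\|_2\lesssim t_0^{\kappa-1/2}$.
\end{prop}

\begin{proof}
By Lemma \ref{source} the average of $\nu$ over $t_0\in[\tau/2,\tau]$ is $O(\tau^{\kappa-1/2})$. Choose $t_0$ with this bound. We work at the time $t=t_0$, where $m+|A|+|\phi|\lesssim1/t_0$. For a smooth matrix function $Y(n)$ write
$$[Y]=\int K(z-z')Y(n)U(z,z')G(z')\,dz' .$$
Since $\Psi-S=\Phi+[1-\Pi]$, it remains to estimate $[1-\Pi]$ in $L^2$.

Let $\|f\|_*=\|(t_0^{-2}-\Delta)^{-1/2}f\|_2$, and call $f$ \emph{harmless} if $\|f\|_*\lesssim t_0^{\kappa-1/2}$. By Lemma \ref{ext}, any function which is $O(|\partial\Phi|+|\Phi|/t_0)$ is harmless. Put
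$$\mathcal E=\int K(z-z')\big(r^{-1}+|\alpha^T|\big)|G(z')|\,dz' .$$
By \eqref{oncones} and the last inequality in \eqref{trace},
$$\int\mathcal E|f|\,dx\lesssim\int|G(z')|\big(1+r\|\alpha^T\|_{L^2_\omega}\big)\|f(x'+r\omega)\|_{L^2_\omega}\,dz'\lesssim\nu\|\nabla f\|_2 ,$$
where $r=t_0-t'$. So any function which is $O(\mathcal E)$ is harmless. This includes $[Y]/t_0$.

\emph{Tangential derivatives.} Suppose $n_kY^k(n)=0$. In $\partial_k[Y^k]$ the term with $\delta'$ then vanishes. Also $\partial_kU=i(\alpha_k-A_k)U$ and $Y^k\alpha_k=Y^k\alpha^T_k$. Thus $\partial_k[Y^k]=O(\mathcal E)$ is harmless.

\emph{An elliptic estimate.} Now let $Y^k$ be any matrices for which $\partial_k[Y^k]$ is harmless, and put $Z_j=[n_jn_kY^k]$. By the previous step
$$\dv Z=\partial_k[Y^k]-\partial_k[Y^k-n_kn_lY^l],\qquad \partial_iZ_j-\partial_jZ_i=\partial_k[(\delta_{ik}n_j-\delta_{jk}n_i)n_lY^l]$$
are harmless. By Plancherel's theorem
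$$\|Z\|_2^2=t_0^{-2}\|Z\|_*^2+\|\dv Z\|_*^2+\|\curl Z\|_*^2\lesssim t_0^{2\kappa-1}.$$

\emph{Use of the equations.} We have $\partial_tK+\partial_k(n_kK)=K/r$, and $U$ is parallel along the generators. Therefore
$$D_t\Theta+\Gamma^kD_k\Theta=D_k[\Gamma^k-n_k]+O(\mathcal E).$$
By \eqref{first} and \eqref{rep}, both $\partial_k[\Gamma^k-n_k]$ and $\partial_k[\Sigma^k]$ are harmless. So $[n_j(\Gamma(n)-1)]$ and $[n_j\Sigma(n)]$ are $O(t_0^{\kappa-1/2})$ in $L^2$. Finally $1-\Pi=\frac12\Gamma(\Gamma-1)+\Sigma^*\Sigma$, and so
$$[1-\Pi]=\tfrac12\Gamma^j[n_j(\Gamma(n)-1)]+(\Sigma^j)^*[n_j\Sigma(n)] .\qedhere$$
\end{proof}

The next estimate is the one which allows large data. It holds up to the time $T$, although the hypothesis concerns only times up to $T'$.

\begin{prop}\label{energy}
For $t_0$ as in Proposition \ref{polar} and all $t\in[t_0,T]$,
$$\mathcal N([t_0,t])^2\le C\,t_0^{2\kappa-2}\,t\,\exp\big(Ct_0^{2\kappa-1}t\big),\qquad C=C(m,s,R,T,M).$$
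\end{prop}

\begin{proof}
Let $P=\Psi-S$ and $y(t)=\nu+\mathcal F(P;[t_0,t])$, so that $\mathcal N([t_0,t])\le y(t)$. In polar coordinates one sees that $S\in C^\infty([t_0,T];H^\infty)$. Hence $y$ is finite and \eqref{enid} applies, with $\mathcal LP=-\mathcal LS$.

When $\mathcal L$ is applied to $K\Pi(n)UG$, the term with $\delta'$ carries the factor $(1-\Gamma(n))\Pi(n)=0$. On the cone $\alpha_0=-n_k\alpha_k$. Therefore
$$\mathcal LS=\int_{t'<t_0}K(z-z')\Big(r\,\Gamma^k\partial_k\big(r^{-1}\Pi(n)\big)+\big(i\Gamma(\alpha^T)-\mathcal M\big)\Pi(n)\Big)UG\,dz' .$$
By Lemma \ref{alg}(a) the matrix in the large parentheses has range orthogonal to that of $\Pi(n)$. Its norm is $O(\beta)$, where $\beta=r^{-1}+m+|\phi|+|\alpha^T|$. Integrating over the forward cone of $z'$, we get
\begin{align}
\int_{t_0}^t\!\int|\langle\mathcal LP,P\rangle|&\lesssim\int_{t'<t_0}|G(z')|\int_{\Sp}\int_{r_0}^{t-t'}\beta\,|(1-\Pi(\omega))P|\,r\,dr\,d\omega\,dz'\notag\\
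&\le y(t)\int_{t'<t_0}|G(z')|\,\|\beta\|_{L^2(dr\,d\omega)}\,dz',\label{err}
\end{align}
where $r_0=t_0-t'$ and the norm is taken over $r_0\le r\le t-t'$.

By Lemma \ref{KS} and $m+|\phi(t_0)|\lesssim1/t_0$, for $r\ge r_0$ we have
$$\beta(r,\omega)\lesssim\frac1{t_0}+\frac1r\Big(1+\int_0^{r_0}\rho|\Psi^\flat|\,d\rho\Big)+\int_{r_0}^r|\Psi^\flat|\,d\rho .$$
The first integral involves only times up to $t_0$, so it is $O(1)$ in $L^2_\omega$ by \eqref{oncones}. For the second we apply Lemma \ref{slab}(a) on $[t_0,t'+r]$ and sum over dyadic $\rho\ge r_0$. Its $L^2_\omega$-norm is $O(r_0^{-1/2}y(t'+r))$. As $r_0\le t_0$, we obtain
$$\|\beta\|_{L^2(dr\,d\omega)}^2\lesssim\frac1{r_0}\Big(\frac t{t_0}+\int_{t_0}^ty^2\Big).$$
Insert this into \eqref{err} and use $\int r_0^{-1/2}|G|\,dz'=\nu$. Then \eqref{enid} and Proposition \ref{polar} give
$$y(t)^2\lesssim t_0^{2\kappa-1}\Big(\frac t{t_0}+\int_{t_0}^ty^2\Big).$$
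Gronwall's inequality finishes the proof.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the hypothesis holds up to the time $T$.} Taking $S=0$ and using \eqref{enid}, we have $\mathcal N(I)\lesssim\|\Psi(0)\|_2<\infty$ for all $I$. Since $\gamma<\frac12$, $H(T',1)$ holds for some $T'>0$, which depends on the energy.

Suppose that $H(T',1)$ holds, and let $\tau\le\min(2T',T)$. Proposition \ref{polar} provides $t_0\in[\tau/4,\tau/2]$, and Proposition \ref{energy} gives
$$\mathcal N([\tau/2,\tau])\le\mathcal N([t_0,\tau])\le C_1\tau^{\kappa-1/2}=C_1\tau^\gamma\,\tau^{\gamma-1/2},\qquad C_1=C_1(m,s,R,T).$$
Put $T_*=\min(T,C_1^{-1/\gamma})$. We have shown that $H(T',1)$ implies $H(\min(2T',T_*),1)$. After finitely many steps we arrive at $H(T_*,1)$.

Apply the two propositions once more, with $t_0\in[T_*/4,T_*/2]$. They bound $\mathcal N([t_0,T])$ in terms of $m,s,R,T$. Hence $H(T,M)$ holds with $M=M(m,s,R,T)$, and all estimates of Section 3 are valid on $[0,T]$. In particular \eqref{bound} is proved.

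\emph{Step 2: differences.} The segment from $d'$ to $d$ consists of test data of norm at most $R$. Denote the derivative along it by a dot, and let $\epsilon=\|d-d'\|_{X^s}$. We put the variation $(\dot A,\dot\phi)$ into the background gauge. Let $\chi$ solve the linear equation $\Box\chi=\im(\phi\overline{\dot\phi})+|\phi|^2\chi$ with zero data, and set
$$b=\dot A+\partial\chi,\qquad v=\dot\phi-i\chi\phi .$$
Then $\partial^\mu b_\mu=\Box\chi=\im(\phi\overline v)$. By gauge invariance $(b,v)$ solves the linearization of \eqref{mkg}. Its first equation is
$$\partial_\mu\partial^\nu b_\nu-\Box b_\mu=\im(v\overline{\psi_\mu})+\im(\phi\overline{D_\mu v})-|\phi|^2b_\mu .$$
The gauge condition cancels the term with $D_\mu v$, and we obtain
\begin{equation}\label{lin}
\Box b_\mu=-2\im(v\overline{\psi_\mu})+|\phi|^2b_\mu,\qquad \Box_Av=m^2v-2ib^\mu\psi_\mu-i\im(\phi\overline v)\phi .
\end{equation}
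The data are
$$b(0)=(0,\dot a),\quad \partial_tb(0)=\big(\dv\dot a-\im(\phi_0\overline{\dot\phi_0}),\dot e\big),\quad v(0)=\dot\phi_0,\quad D_tv(0)=\dot\phi_1 .$$
By \eqref{prod}, the proof of Lemma \ref{ext} and \eqref{trace}, their contribution to \eqref{kirch} is $O(\epsilon t^{\kappa-1})$. For $b$ we use \eqref{kirch} with the zero connection.

Let $\Lambda=\sup(|b|+|v|)/w_\lambda$, taken over $(0,T]\times\R^3$; this is finite. On backward cones $r\int(m^2+|\phi|^2+|V|)\,d\omega\lesssim r^{\kappa-1}$ by \eqref{oncones}. So \eqref{kirch}, \eqref{volt} and Lemma \ref{kato} yield $\Lambda\lesssim\epsilon+\lambda^{-\gamma}\Lambda$. Choosing $\lambda$ large, we get
$$|b|+|v|\lesssim\epsilon t^{\kappa-1}.$$
By \eqref{oncones} again, $|\chi|\le K*(|\phi||v|)\lesssim\epsilon$. Therefore $|\dot\phi|\lesssim\epsilon t^{\kappa-1}$.

Lemma \ref{source} gives $\|\Psi^c\|_1+\|\phi\|_2\lesssim1$. Hence $\|\Box b\|_1+\|\Box\chi\|_2\lesssim\epsilon t^{\kappa-1}$. Since $L^1\subset H^{-2}$, the energy inequality gives $\|b\|_{H^{-1}}+\|\partial\chi\|_2\lesssim\epsilon$, and so $\|\dot A\|_{H^{-1}}\lesssim\epsilon$. Integration along the segment proves \eqref{lip}.
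\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first consider test data of norm at most $R$.

\emph{Step 1: Sobolev bound for $\phi$.} Every solution of the linear equation $\Box_Af=m^2f$ satisfies
$$\|\Box f\|_2\lesssim\|A\|_\infty\big(\|\partial f\|_2+\|A\|_3\|f\|_6\big)+\|f\|_2 .$$
We have $A\in L^1_tL^\infty_x\cap L^\infty_tL^3_x$ with uniform bounds. The norms of $(f,\partial_tf)$ and $(f,D_tf)$ in $H^1\times L^2$ are therefore equivalent, and the evolution of $(f,D_tf)$ between any two times in $[0,T]$ is uniformly bounded on $H^1\times L^2$. This evolution preserves the pairing $\int(f\overline{D_th}-D_tf\,\overline h)\,dx$. By duality it is bounded on $L^2\times H^{-1}$, and by interpolation on $H^{1/2+\kappa}\times H^{\kappa-1/2}$. Also $\|A\phi\|_{H^{\kappa-1/2}}\lesssim\|A\|_3\|\phi\|_{H^{1/2+\kappa}}$. We conclude that
$$\|\phi\|_{H^{1/2+\kappa}}+\|\partial\phi\|_{H^{\kappa-1/2}}+\|D\phi\|_{H^{\kappa-1/2}}\lesssim1 .$$

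\emph{Step 2: Sobolev bound for $A$.} Let $\sigma-\frac12<\vartheta<\kappa$. The data $d$ and their translate by $h$ differ by $O(|h|^\vartheta)$ in $X^{s-\vartheta}$. So Theorem \ref{T1}, applied with $s-\vartheta$ in place of $s$, gives $\|\phi(t)\|_{C^\vartheta}\lesssim t^{\kappa-\vartheta-1}$.

Denote Littlewood-Paley pieces by subscripts, and let $\varphi_N$ be the kernel of the projection to frequency $N\ge1$. The function $|\varphi_N|*K(r)$ is $O(r)$ in $L^1$ and $O(N/r)$ in $L^\infty$, hence $O(N^{1/2})$ in $L^2$. By \eqref{rep} and Lemmas \ref{ext} and \ref{source}, $\||\varphi_N|*|\Psi^c|\|_2\lesssim N^{1/2}$. Splitting $\phi$ at the frequency $N/8$, we obtain
$$\|j_N\|_2\lesssim\|\phi_{>N/8}\|_\infty N^{1/2}+\|\phi\|_\infty\|(D\phi)_{\sim N}\|_2\lesssim t^{\kappa-\vartheta-1}N^{1/2-\vartheta}.$$
The low frequencies are controlled by $\|j\|_1\lesssim t^{\kappa-1}$. Thus $j$ is bounded in $L^1_tH^{\sigma-1}$, and $(A,\partial_tA)$ is bounded in $H^\sigma\times H^{\sigma-1}$. This holds for every $\sigma<s-\frac32$.

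\emph{Step 3: H\"older continuity.} Let $u=(A-A',\phi-\phi')$ and $\epsilon=\|d-d'\|_{X^s}\le1$. By \eqref{lip} and Lemma \ref{source},
$$\|\phi-\phi'\|_2\le\|\phi-\phi'\|_{3/2}^{3/4}\|\phi-\phi'\|_\infty^{1/4}\lesssim(\epsilon t^{\kappa-1})^{1/4}.$$
So $u$ is $O(\epsilon^{1/4})$ in $L^1_tH^{-2}$. Next,
$$\Box\phi=m^2\phi-2iA^\mu\psi_\mu-A^\mu A_\mu\phi,\qquad \Box A=-j .$$
Since $\|A\Psi^c\|_1+\||A|^2\phi\|_1+\|j\|_1\lesssim t^{\kappa-1}$, we have $\|\partial_t^2u\|_{H^{-2}}\lesssim t^{\kappa-1}$. Hence $\partial_tu$ is uniformly H\"older continuous in time with values in $H^{-2}$.

Interpolation in time bounds $u$ in $C^1([0,T];H^{-2})$ by a positive power of $\epsilon$. Interpolating in space with the bounds of Steps 1 and 2, taken for an exponent between $\sigma$ and $s-\frac32$, we get for some $\theta>0$
$$\|u\|_{C^0([0,T];H^\sigma)}+\|\partial_tu\|_{C^0([0,T];H^{\sigma-1})}\lesssim\epsilon^\theta .$$

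\emph{Step 4: the extension.} By density of the test data, the solution map has a unique continuous extension to $X^s$, and this extension is H\"older continuous on bounded sets. The extensions for different $T$ agree, so they define a function on $\R^{1+3}$. Since $\sigma>\frac12$, multiplication is continuous from $H^\sigma\times H^{\sigma-1}$ to $H^{-2}$, and $H^\sigma\subset L^3$. Every nonlinear term in \eqref{mkg} and \eqref{lor} therefore passes to the limit. So do the Lorenz condition, the data \eqref{data} and the estimates \eqref{bound} and \eqref{lip}.
\end{proof}

\end{document}
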